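\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Central limit theorems for conservative geodesic flows]{Central limit theorems for conservative geodesic flows and the infinitely divisible processes they generate}
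\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{conservative flow, geodesic flow, Gibbs measure, central limit theorem, ratio ergodic theorem, Darling-Kac theorem, infinitely divisible process, self-normalized sum, fractional stable motion}

\begin{abstract}
We prove a central limit theorem for the geodesic flow of an arbitrary non-elementary manifold of pinched negative curvature, with respect to any conservative Gibbs measure, finite or infinite. The time integral of a compactly supported mean-zero H\"older function, divided by the square root of an occupation time, is asymptotically normal. No geometric finiteness, periodicity, mixing rate or regular variation is assumed. When the measure is infinite, we deduce that the symmetric infinitely divisible processes generated by the flow and such a kernel have asymptotically normal self-normalized integrals, for every L\'evy measure. Under regular variation we also obtain functional limit theorems, with limits built from a Brownian motion and an independent Mittag-Leffler process.
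\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\phi_t)$ be a conservative ergodic flow preserving a $\sigma$-finite measure $\mu$ on a space $E$, and let $M$ be a symmetric infinitely divisible random measure with control measure $\mu$. A kernel $f$ on $E$ then defines a stationary process
\begin{equation}\label{e:process}
X_t=\int_E f\circ\phi_t\,dM,\qquad t\in\R .
\end{equation}
Such a process has heavy tails if $M$ does, and it has long memory because the flow is conservative. Its integral over $[0,t]$ is the integral against $M$ of
$$
S_tf=\int_0^t f\circ\phi_u\,du ,
$$
so a limit theorem for the process rests on a limit theorem for the flow.

Write $\mu(f)=\int f\,d\mu$. The case $\mu(f)\neq0$ was treated, in discrete time, by \cite{OS}, using the Darling-Kac theorem. When $\mu(f)=0$ the leading term cancels, and one needs a central limit theorem in infinite measure. \cite{JOS} took up this case for the shift on the paths of a Harris chain, with $f$ supported by finitely many atoms. They found that $S_tf$ behaves as a Brownian motion run by an independent Mittag-Leffler clock, and derived a new fractional stable motion as the limit of the partial sums. Their theorem leaves two basic questions open. Does the Gaussian second order behaviour persist for natural flows that come with no Markov structure? Is there a central limit theorem that does not depend on regular variation, either of the return times or of the tails?

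We answer both questions affirmatively for geodesic flows in negative curvature, a class of examples that goes back to \cite{Hopf}. Let $E$ be the unit tangent bundle of any complete non-elementary manifold of pinched negative curvature, and let $\mu$ be a conservative Gibbs measure. One example is the Liouville measure of a hyperbolic manifold on which Brownian motion is recurrent. Another is the Bowen-Margulis measure of a group of divergence type. We prove (Theorem \ref{t:clt}) that if $f$ is H\"older and compactly supported, $\mu(f)=0$, $g\ge0$ and $\mu(g)=1$, then
\begin{equation}\label{e:intro.clt}
\frac{S_tf}{\sqrt{S_tg}}\Rightarrow N(0,\sigma_f^2),\qquad \sigma_f^2=\lim_{t\to\infty}\frac1t\int_E(S_tf)^2\,d\mu ,
\end{equation}
under every probability measure that is absolutely continuous with respect to $\mu$. The variance is positive unless $f$ integrates to zero over every closed geodesic. Thus the one hypothesis needed for Hopf's ratio ergodic theorem already forces Gaussian fluctuations in that theorem. The corresponding law of the iterated logarithm holds as well.

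The central limit theorem for geodesic flows is due to \cite{Sinai} and \cite{Ratner} for compact manifolds. \cite{LeJan} proved it for hyperbolic manifolds of finite volume, and \cite{EFL} for a class of geometrically finite ones. In infinite measure the subject begins with random walks and Markov processes; see \cite{Dob}, \cite{Kas} and \cite{Chen}. The work closest to ours is that of \cite{Th14,Th15} and \cite{PT}. It covers systems that induce Gibbs-Markov maps and have regularly varying return times, and geodesic flows on abelian covers of compact manifolds; see \cite{LPZ} for a recent development in billiards. Some of these results allow observables that are not compactly supported, which we do not. On the other hand, all the geometric ones use a special structure of the manifold at infinity. For general recurrent surfaces there is the first order theory of \cite{AS}, but we know of no central limit theorem in that generality. \cite{PPS} point to the lack of a coding for general non-compact manifolds. To our knowledge \eqref{e:intro.clt} is new in this generality even when $\mu$ is finite.

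For the process \eqref{e:process} we obtain a result of a different kind from those in \cite{OS} and \cite{JOS}. If $\mu$ is infinite, then for \emph{every} nonzero symmetric local L\'evy measure of $M$,
\begin{equation}\label{e:intro.student}
\frac{\int_0^tX_u\,du}{\bigl(\int_0^tX_u^2\,du\bigr)^{1/2}}\Rightarrow N\bigl(0,\sigma_f^2/\mu(f^2)\bigr)
\end{equation}
(Theorem \ref{t:student}). For independent observations, the self-normalized sum is asymptotically standard normal only in the normal domain of attraction \citep{GGM}. Heavy tails give non-Gaussian limits \citep{LMRS}, and they do so under weak dependence too \citep{MMW}. In \eqref{e:intro.student} long memory restores the normal limit, even if the process has no finite moment of any positive order. When the tails and the wandering rate do vary regularly, we prove a second order Darling-Kac theorem (Theorem \ref{t:DK}) and convergence to the fractional stable motion of \cite{JOS} (Theorem \ref{t:fclt}). We do not treat kernels with non-Gaussian second order behaviour.

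The proofs have three ingredients. The first is a cross section whose first return map has full branches. It is built by adapting the ``nice sets'' of one-dimensional dynamics \citep{RL}. The second is an exponential moment for the time that an excursion from this section spends in a compact set. Here we kill the flow at a smooth rate, in the spirit of \cite{Neveu}. The third is a coupling that makes the fluctuations independent of the occupation time. Couplings with this purpose appear in \cite{CCFR} and \cite{Th14}. Ours starts from the regenerative decomposition of \cite{Zw} and \cite{Kor}, and it needs no information on the tails of the return times.

Section \ref{sec:background} collects the geometric and probabilistic background. The cross section is constructed in Section \ref{sec:section}, and the coupling in Section \ref{sec:renewal}. The limit theorems for the flow are in Section \ref{sec:flow}, and those for the infinitely divisible processes are in Section \ref{sec:ID}. Section \ref{sec:appendix} is an appendix with a maximal inequality. The letters $C$ and $c$ denote positive constants that may change from line to line, and $RV_p$ is the class of functions regularly varying at infinity with index $p$.

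\section{Background}\label{sec:background}

Let $\X$ be a complete simply connected Riemannian manifold of dimension at least $2$, with sectional curvatures bounded from below and at most $-1$. Let $G$ be a discrete, torsion-free, non-elementary group of isometries of $\X$, and put $E=G\backslash T^1\X$. We write $\phi_t$ for the geodesic flow on both $T^1\X$ and $E$, and $\pi:T^1\X\to\X$ for the foot point. Our reference for the facts below is \cite{PPS}.

Let $\partial\X$ be the sphere at infinity and $\overline\X=\X\cup\partial\X$. A unit vector is determined by the past and future end points $(\eta,\xi)$ of its geodesic and by a time coordinate. The limit set $\Lambda\subset\partial\X$ is perfect, and it lies in the closure of every orbit of $G$ in $\overline\X$. An element of $G$ other than the identity fixes at most two points of $\partial\X$. The distance between two geodesics is a convex function of time, so it is nonincreasing along two rays with a common end point. If two such rays start within distance $R$ of each other, the point at time $u$ of one is within $C_Re^{-u}$ of the other ray.

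Let $\HH$ be the space of bounded, uniformly H\"older functions on $E$, identified with their lifts to $T^1\X$. Let $\HH_c$ consist of those with compact support. We write $\int_x^yf$ for the integral of $f$ along the oriented segment $[x,y]$. By Lemma 3.2 in \cite{PPS}, for $f\in\HH$ there is $\kappa\in(0,1]$ such that, for every $R$,
\begin{equation}\label{e:fellow}
\Bigl|\int_x^yf-\int_{x'}^{y'}f\Bigr|\le C_R\,\delta^\kappa\quad\text{if } \max\bigl(d(x,x'),d(y,y')\bigr)\le\delta\le R .
\end{equation}
The limit
$$
c^f_\xi(x,y)=\lim_{z\to\xi}\Bigl(\int_x^zf-\int_y^zf\Bigr),\qquad \xi\in\partial\X,
$$
is a continuous $G$-invariant cocycle. It equals $\int_x^yf$ if $y\in[x,\xi)$, and $|c^f_\xi(x,y)|\le C_Rd(x,y)^\kappa$ if $d(x,y)\le R$. Hence $c^f_\xi(x,y)=\int_x^yf+O(1)$ whenever $[x,\xi)$ passes within a bounded distance of $y$. The Busemann cocycle is $b_\xi=c^1_\xi$.

For $o\in\X$, the visual distance is $d_o(\xi,\xi')=\exp\{-\frac12(b_\xi(o,p)+b_{\xi'}(o,p))\}$, where $p$ is any point of the geodesic $(\xi,\xi')$. It is a metric on $\partial\X$ bounded by $1$ \citep{Bou}, and
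\begin{equation}\label{e:conformal}
d_o(\gamma\xi,\gamma\xi')=d_o(\xi,\xi')\exp\bigl\{-\tfrac12\bigl(b_\xi(\gamma^{-1}o,o)+b_{\xi'}(\gamma^{-1}o,o)\bigr)\bigr\},\quad\gamma\in G .
\end{equation}

\begin{lem}\label{l:distortion}
Let $f\in\HH$. There is $\kappa>0$ such that, if the rays $[x,\xi)$ and $[x,\xi')$ both pass within distance $R$ of $o$, then
$|c^f_\xi(x,o)-c^f_{\xi'}(x,o)|\le C_R\,d_o(\xi,\xi')^\kappa$.
\end{lem}

\begin{proof}
Write $d_o(\xi,\xi')=e^{-2u}$, and let $p,p'$ be the points at time $u$ on $[o,\xi)$ and $[o,\xi')$. Comparison with the hyperbolic plane gives $d(p,p')\le Ce^{-u}$. There are points $y\in[x,\xi)$ and $y'\in[x,\xi')$ within $C_Re^{-u}$ of $p$ and $p'$ respectively. Now
$$
c^f_\xi(x,o)=\int_x^yf+c^f_\xi(y,p)-\int_o^pf ,
$$
and likewise for $\xi'$. Subtract and use \eqref{e:fellow}.
\end{proof}

Fix a potential $F\in\HH$, and let $\check F(v)=F(-v)$. Let $(\nu^+_x)_{x\in\X}$ and $(\nu^-_x)_{x\in\X}$ be finite nonzero measures on $\partial\X$ such that
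$$
\gamma_*\nu_x^\pm=\nu^\pm_{\gamma x},\qquad \frac{d\nu_x^+}{d\nu_y^+}(\xi)=e^{c^F_\xi(x,y)},\qquad \frac{d\nu_x^-}{d\nu_y^-}(\eta)=e^{c^{\check F}_\eta(x,y)} .
$$
These are Patterson densities, with the critical exponent absorbed into $F$. By invariance they charge every open set that meets $\Lambda$. The associated \emph{Gibbs measure} $\mu$ is the Radon measure on $E$ whose lift is
\begin{equation}\label{e:gibbs}
D(\eta,\xi)\,\nu_o^-(d\eta)\,\nu_o^+(d\xi)\,dt,\qquad \log D(\eta,\xi)=c^{\check F}_\eta(x,o)+c^F_\xi(x,o) .
\end{equation}
Here $x$ is any point of the geodesic $(\eta,\xi)$. The measure $\mu$ does not depend on $o$ and is invariant under the flow. Letting $x\to\eta$ and using \eqref{e:fellow}, we see that along any ray ending at $\eta$,
\begin{equation}\label{e:D}
\log D(\eta,\xi)=\lim_{x\to\eta}\Bigl(c^F_\xi(x,o)-\int_x^oF\Bigr).
\end{equation}

\emph{Our only assumption on $\mu$ is that it is conservative.} By the Hopf-Tsuji-Sullivan-Roblin theorem (Chapter 5 of \citealp{PPS}), this is equivalent to $\sum_{\gamma\in G}\exp\int_o^{\gamma o}F=\infty$, and $\mu$ is then ergodic. A constant potential gives the Bowen-Margulis measure. If $\X$ also covers a compact manifold, then a conservative Liouville measure is a Gibbs measure (Chapter 7 of \citealp{PPS}). This includes constant curvature, where conservativity is equivalent to recurrence of Brownian motion \citep{Sul}.

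For a compact set $K\subset E$ put
$$
H_t=H_t(K)=\{v\in E:\ \phi_uv\in K\text{ for some }0\le u\le t\}.
$$
The function $t\mapsto\mu(H_t)$ is the \emph{wandering rate} of $K$.

We turn to the random measures. Let $\rho\ne0$ be a symmetric L\'evy measure on $\R$. Let $M$ be an independently scattered random measure on $E$ with
$$
\E e^{i\theta M(A)}=\exp\Bigl\{-\mu(A)\int_\R(1-\cos\theta z)\,\rho(dz)\Bigr\},\qquad\mu(A)<\infty .
$$
For $f\in\HH_c$ the process \eqref{e:process} is well defined and continuous in probability, and we take a measurable version. Put $\rho^\leftarrow(y)=\inf\{x\ge0:\rho(|z|>x)\le y\}$. If $K$ contains the support of $f$, then by \cite{Ros},
\begin{equation}\label{e:series}
(X_u)_{0\le u\le t}\stackrel d=\Bigl(\sum_{j\ge1}\epsilon_jx_jf(\phi_uv_j)\Bigr)_{0\le u\le t},\qquad x_j=\rho^\leftarrow\bigl(\Gamma_j/\mu(H_t)\bigr).
\end{equation}
Here $(\epsilon_j)$ are i.i.d.\ random signs, $(\Gamma_j)$ are the arrival times of a unit rate Poisson process, and $(v_j)$ are i.i.d.\ with law $\mu(\cdot\mid H_t)$. The three sequences are independent, and $\sum x_j^2<\infty$ a.s.

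For $0<\beta\le1$, the Mittag-Leffler process $M_\beta$ is the inverse of the subordinator with Laplace exponent $\theta^\beta$. We set $M_0(0)=0$ and let $M_0(s)$, $s>0$, be a single standard exponential variable. Let $B$ be a standard Brownian motion and let $T_\infty$ satisfy $\P(T_\infty\le x)=x^{1-\beta}$ on $(0,1]$. Take $B$, $M_\beta$ and $T_\infty$ independent, and put
$$
\Xi(s)=B\bigl(M_\beta((s-T_\infty)_+)\bigr),\qquad 0\le s\le1 .
$$
For $0<\alpha<2$, let $Y_{\alpha,\beta,2}$ be the symmetric $\alpha$-stable process on $[0,1]$ with
$$
\E\exp\Bigl\{i\sum_k\theta_kY_{\alpha,\beta,2}(s_k)\Bigr\}=\exp\Bigl\{-\E\Bigl|\sum_k\theta_k\Xi(s_k)\Bigr|^\alpha\Bigr\}.
$$
This is the fractional stable motion of \cite{JOS}, with Hurst exponent $\beta/2+(1-\beta)/\alpha$. By Section 3.10 of \cite{ST}, it has the law of $C_\alpha^{1/\alpha}\sum_j\epsilon_j\Gamma_j^{-1/\alpha}\Xi_j$, where the $\Xi_j$ are independent copies of $\Xi$ and $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$.

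\section{A Markov section for the geodesic flow}\label{sec:section}

Choose distinct points $\eta_*,\xi_*\in\Lambda$, neither of which is fixed by an element of $G\setminus\{\id\}$. Such pairs are dense in $\Lambda^2$. Let $v_*$ be a vector on the geodesic from $\eta_*$ to $\xi_*$, and put $o=\pi(v_*)$ and $|\gamma|=d(o,\gamma o)$. Let $V_r^-$ and $V_r^+$ be the open $d_o$-balls of radius $r$ about $\eta_*$ and $\xi_*$, and let $Q_r=V_r^-\times V_r^+$. For $q=(\eta,\xi)$, let $\bv(q)$ be the vector on the geodesic from $\eta$ to $\xi$ with $b_\eta(\pi\bv(q),o)=0$.

Only finitely many $\gamma$ have $|\gamma|<9$. We can therefore fix $r<1/8$ so small that
\begin{equation}\label{e:r}
\begin{gathered}
d(\pi\bv(q),o)\le1\quad\text{for } q\in Q_{4r},\\
|\gamma|\ge9\quad\text{if }\gamma\ne\id\text{ and }Q_{4r}\cap\gamma Q_{4r}\neq\emptyset .
\end{gathered}
\end{equation}
Call $\gamma$ \emph{forward} if, for all $(\eta,\xi)\in Q_{4r}$, we have $b_\xi(\gamma^{-1}o,o)\ge3$ and $b_\eta(\gamma o,o)\ge3$, and the ray $[\gamma^{-1}o,\xi)$ passes within distance $4$ of $o$. By \eqref{e:conformal}, a forward $\gamma$ contracts $V^+_{4r}$ by a factor of at least $10$, and $\gamma^{-1}$ does the same to $V^-_{4r}$. In particular, the images have diameter less than $r$.

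\begin{lem}\label{l:forward}
Let $\gamma\ne\id$ and $q\in Q_{4r}\cap\gamma Q_{4r}$, and define $t$ by $\gamma\bv(\gamma^{-1}q)=\phi_t\bv(q)$. Then $|t|\ge7$. If $t>0$ then $\gamma$ is forward, and if $t<0$ then $\gamma^{-1}$ is forward. The elements $\gamma$ and $\gamma^{-1}$ are not both forward.
\end{lem}

\begin{proof}
The bound on $|t|$ follows from \eqref{e:r}. Let $t>0$ and $\gamma^{-1}q=(\eta',\xi')$. Then $\pi\phi_{-t}\bv(\eta',\xi')$ is within distance $1$ of $\gamma^{-1}o$. For $\xi\in V_{4r}^+$, the backward rays of $\bv(\eta',\xi)$ and $\bv(\eta',\xi')$ have a common end point and start within distance $2$ of each other. So $y=\pi\phi_{-t}\bv(\eta',\xi)$ is within distance $3$ of $\gamma^{-1}o$. At time $t$ the ray $[y,\xi)$ is within distance $1$ of $o$. Hence $b_\xi(\gamma^{-1}o,o)\ge t-4\ge3$, and $[\gamma^{-1}o,\xi)$ passes within distance $4$ of $o$. Exchanging past and future gives $b_\eta(\gamma o,o)\ge3$ on $V_{4r}^-$.

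If $t<0$, apply this argument to $\gamma^{-1}$ and $\gamma^{-1}q$. The last claim holds because $b_{\xi'}(\gamma^{-1}o,o)=-b_{\gamma\xi'}(\gamma o,o)$ and both $\xi'$ and $\gamma\xi'$ lie in $V_{4r}^+$.
\end{proof}

We now adjust the two balls so that returns have the Markov property.

\begin{prop}\label{p:nice}
There are open sets $U^\pm$ with $V_r^\pm\subset U^\pm\subset V^\pm_{2r}$ and the following property. Let $Q=U^-\times U^+$, and let $\cS$ be the set of forward $\gamma$ with $Q\cap\gamma Q\ne\emptyset$. Then $\gamma U^+\subset U^+$ and $\gamma^{-1}U^-\subset U^-$ for all $\gamma\in\cS$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the set of $h\in G$ with $hV_{4r}^+\subset V_{4r}^+$ and $h^{-1}V^-_{4r}\subset V_{4r}^-$. It contains $\id$ and is closed under products. Call $h,h'\in\mathcal G$ adjacent if $hV_r^+\cap h'V_r^+\ne\emptyset$. We claim that if $\mathcal K\subset\mathcal G$ is finite and connected, and $h\in\mathcal K$ is such that $hV^+_{4r}$ is maximal for inclusion, then
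\begin{equation}\label{e:cluster}
\bigcup_{h'\in\mathcal K}h'V_r^+\subset hV_{2r}^+ .
\end{equation}

We use induction on the size of $\mathcal K$. Let $\mathcal K_1$ be a component of $\mathcal K\setminus\{h\}$. By induction, the union corresponding to $\mathcal K_1$ lies in $h_1V_{2r}^+$ for some $h_1\in\mathcal K_1$. This union meets $hV_r^+$. Both $hV_{4r}^-$ and $h_1V_{4r}^-$ contain $V^-_{4r}$, so Lemma \ref{l:forward} applies to $\gamma=h^{-1}h_1$. Suppose that $\gamma^{-1}$ is forward. Then $\gamma^{-1}V_{4r}^+$ meets $V_{2r}^+$, and its diameter is less than $r$ and less than that of $V^+_{4r}$. So it is a proper subset of $V_{4r}^+$, which contradicts the maximality of $hV_{4r}^+$. Hence $\gamma$ is forward. The set $\gamma V_{2r}^+$ has diameter less than $r$ and meets $V_r^+$, so $h_1V_{2r}^+\subset hV_{2r}^+$. This proves \eqref{e:cluster}.

Let $\mathcal G_0$ be the component of $\id$ in $\mathcal G$, and put $U^+=\bigcup_{h\in\mathcal G_0}hV_r^+$. Taking $h=\id$ in \eqref{e:cluster} gives $U^+\subset V_{2r}^+$. If $\gamma\in\mathcal G$ and $\gamma U^+$ meets $U^+$, then $\gamma\mathcal G_0\cup\mathcal G_0$ is a connected subset of $\mathcal G$. Therefore $\gamma U^+\subset U^+$. Define $U^-$ in the same way from $\mathcal G^{-1}$ and $V_r^-$. It remains to note that $\cS\subset\mathcal G$. Indeed, for $\gamma\in\cS$ the sets $\gamma V^+_{4r}$ and $\gamma^{-1}V^-_{4r}$ have diameter less than $r$ and meet $V_{2r}^+$ and $V_{2r}^-$ respectively.
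\end{proof}

For $\gamma\in\cS$ we have $Q\cap\gamma Q=U^-\times\gamma U^+$. For $\gamma,\gamma'\in\cS$ and $\xi\in U^+$,
$$
b_\xi((\gamma\gamma')^{-1}o,o)=b_{\gamma'\xi}(\gamma^{-1}o,o)+b_\xi(\gamma'^{-1}o,o)\ge6 .
$$
With Lemma \ref{l:forward}, this shows that $\cS$ is a semigroup. It also shows that every element of $\cS$ is a finite product of \emph{letters}, by which we mean elements of $\cS$ that are not products of two elements of $\cS$. Let $\cA$ be the set of letters. The sets $\aaa U^+$, $\aaa\in\cA$, are disjoint. Indeed, if $\aaa U^+$ met $\aaa'U^+$ with $\aaa\ne\aaa'$, then $\aaa Q$ would meet $\aaa'Q$, and $\aaa^{-1}\aaa'$ or its inverse would belong to $\cS$. Thus $\cS$ is the set of nonempty words in $\cA$.

Let $\Sigma$ be the projection of $\bv(Q)$ to $E$. By Lemma \ref{l:forward} the projection is injective, and visits to $\Sigma$ are at least $7$ time units apart. For $q=(\eta,\xi)\in Q$, the orbit of $\bv(q)$ meets $\gamma\bv(Q)$ if and only if $q\in\gamma Q$, and it does so at time $b_\eta(\gamma o,o)$. This has two consequences.
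\begin{itemize}
\item The visits at positive times correspond to those $\gamma\in\cS$ with $\xi\in\gamma U^+$. If $\xi\in\aaa_1\cdots\aaa_nU^+$, the first $n$ returns are the visits to $\aaa_1\cdots\aaa_k\bv(Q)$, $k\le n$.
\item The visits at negative times correspond to those $\gamma\in\cS^{-1}$ with $\eta\in\gamma U^-$. So the time since the previous visit is a function $\bar\tau(\eta)$ of $\eta$ alone.
\end{itemize}
By conservativity, the sets $\aaa U^+$ cover $U^+$ up to a $\nu_o^+$-null set. Let $\mu_\Sigma=D\,\nu_o^-\otimes\nu_o^+$ on $Q$. This is a finite measure, preserved by the first return map. By ergodicity the flow is a suspension over that map, so
\begin{equation}\label{e:kac}
\int_Eg\,d\mu=\int_Q\int_0^{\bar\tau(\eta)}g\bigl(\phi_{-u}\bv(q)\bigr)\,du\,\mu_\Sigma(dq),\qquad g\ge0 .
\end{equation}

We have no control over the length of an excursion from $\Sigma$. We can, however, control the time that it spends in a compact set. Fix a Lipschitz function $0\le\psi\le1$ on $E$, with compact support in the flow box $\bigcup_{0<u<1}\phi_u\Sigma$, that is positive at the projection of $\phi_{1/2}v_*$. The integral of $\psi$ over an orbit segment with no interior visit to $\Sigma$ is at most $1$.

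By continuity there are open neighbourhoods $O^-\subset\overline\X$ of $\eta_*$ and $O^+\subset\partial\X$ of $\xi_*$ such that every geodesic from $O^-$ to $O^+$ contains a segment of length $c$, within distance $1$ of $o$, on which $\psi\ge c$. Every orbit of $G$ accumulates at $\eta_*$ and at $\xi_*$. By compactness, finitely many translates of $O^-$ cover $\overline\X$, and finitely many translates of $O^+$ cover $\partial\X$. We write $\psi_\xi(u)$ for the value of $\psi$ at time $u$ along $[o,\xi)$, and $\Psi_\xi(u)=\int_0^u\psi_\xi$.

\begin{lem}\label{l:green}
Let $\omega(\gamma)=\exp\int_o^{\gamma o}(F-\psi)$. Then $\sum_{\gamma\in G}\omega(\gamma)<\infty$.
\end{lem}

\begin{proof}
Let $G_0\subset G$ be finite with $\overline\X=\bigcup_{h\in G_0}hO^-$, and let $R=1+\max_{h\in G_0}|h|$. Given $\gamma$, choose $h\in G_0$ with $o\in\gamma hO^-$. For $\xi\in\gamma hO^+$, the ray $[o,\xi)$ contains a segment of length $c$, within distance $R$ of $\gamma o$, on which $\psi\ge c$. On that segment $\Psi_\xi=\int_o^{\gamma o}\psi+O(1)$. Furthermore,
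$$
\nu_o^+(\gamma hO^+)=\int_{\gamma hO^+}e^{c^F_\xi(o,\gamma ho)}\,\nu^+_{\gamma ho}(d\xi)\ge c\,\nu_o^+(O^+)\exp\int_o^{\gamma o}F .
$$
Let $I_\gamma(\xi)$ be the set of times at which $[o,\xi)$ is within distance $R$ of $\gamma o$. We have shown that
$$
\omega(\gamma)\le C\int_{\partial\X}\int_{I_\gamma(\xi)}\psi_\xi(u)e^{-\Psi_\xi(u)}\,du\,\nu_o^+(d\xi).
$$
Since $G$ is discrete, a given time belongs to a bounded number of the sets $I_\gamma(\xi)$. Sum over $\gamma$ and use $\int_0^\infty\psi_\xi e^{-\Psi_\xi}\,du\le1$.
\end{proof}

From now on $K\subset E$ is a compact set containing the flow box $\bigcup_{0\le u\le1}\phi_u\Sigma$. Choose $R$ so that the foot points of all lifts of $K$ are within distance $R-1$ of $Go$. For a letter $\aaa$, let
$$
\ell(\aaa)=\#\{\gamma\in G:\ d(\gamma o,[o,\aaa o])\le R\}\ge1 .
$$
For a word, let $\ell(\aaa_1\cdots\aaa_n)=\sum_k\ell(\aaa_k)$. An excursion with letter $\aaa$ stays within distance $1$ of $[o,\aaa o]$, so it spends time at most $2R\,\ell(\aaa)$ in $K$.

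\begin{prop}\label{p:moments}
For every integer $p\ge1$, $\ \sum_{\aaa\in\cA}\nu_o^+(\aaa U^+)\,\ell(\aaa)^p\le p!\,C^p$.
\end{prop}

\begin{proof}
Since $\aaa$ is forward,
$$
\nu_o^+(\aaa U^+)=\int_{U^+}e^{c^F_\xi(\aaa^{-1}o,o)}\nu_o^+(d\xi)\le C\exp\int_o^{\aaa o}F\le C\omega(\aaa).
$$
The last step holds because $\psi$ has integral at most $1$ over an excursion, so that $\int_o^{\aaa o}\psi\le C$ by \eqref{e:fellow}.

Consider the $p$-tuples $(\gamma_1,\dots,\gamma_p)$ of elements counted by $\ell(\aaa)$, with repetitions allowed, such that the projections of $\gamma_1o,\dots,\gamma_po$ to $[o,\aaa o]$ are in nondecreasing order. There are at least $\ell(\aaa)^p/p!$ of them. Put $\gamma_0=\id$ and $\gamma_{p+1}=\aaa$. Cutting the segment at the projections and using \eqref{e:fellow} gives
$$
\omega(\aaa)\le C^{p+1}\prod_{i=0}^p\omega(\gamma_i^{-1}\gamma_{i+1}).
$$
The increments $\gamma_i^{-1}\gamma_{i+1}$ determine both $\aaa$ and the tuple. The sum in the proposition is therefore at most $p!\,(C\sum_\gamma\omega(\gamma))^{p+1}$, and Lemma \ref{l:green} applies.
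\end{proof}

Let $\tau(v)=\inf\{u\ge0:\phi_uv\in\Sigma\}$. By \eqref{e:kac},
$$
w(t):=\mu(\tau\le t)=\int_Q\min(t,\bar\tau)\,d\mu_\Sigma .
$$
So $w$ is concave, $w(t)=o(t)$, and $w(t)\to\mu(E)$.

\begin{lem}\label{l:wander}
As $t\to\infty$, we have $\mu(H_t)\sim w(t)$ and, for every $p\ge1$,
\begin{equation}\label{e:initial}
\int_E\Bigl(\int_0^{t\wedge\tau}\one_K\circ\phi_u\,du\Bigr)^p d\mu=o(t).
\end{equation}
\end{lem}

\begin{proof}
Suppose that an excursion has length $l$ and spends time $k$ in $K$. The integral of the $p$th power in \eqref{e:initial} over starting points on this excursion is at most $k^p\min(t,l)$. By Proposition \ref{p:moments}, $k^p$ is $\mu_\Sigma$-integrable, and dominated convergence gives \eqref{e:initial}.

For the first claim, let $z^+(u)=\int e^{-\Psi_\xi(u)}\nu_o^+(d\xi)$. Define $z^-(u)$ in the same way from $\nu_o^-$ and the function $v\mapsto\psi(-v)$. For fixed $h\in G$ we have $\Psi_{h\xi}(u)=\Psi_\xi(u)+O(1)$, and $\nu_o^+(h\,\cdot)\le C\nu_o^+$. Covering $\partial\X$ by finitely many translates of $O^+$ and then using \eqref{e:gibbs}, we get
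$$
z^+(u)\le C\int_{O^+}e^{-\Psi_\xi(u)}\nu_o^+(d\xi)\le C\int_E\psi\,e^{-S_u\psi}\,d\mu .
$$
By the invariance of $\mu$,
\begin{align*}
\int_0^t\!\int_E\psi\,e^{-S_u\psi}\,d\mu\,du&=\int_E\int_0^t\psi\circ\phi_u\;e^{-(S_t\psi-S_u\psi)}\,du\,d\mu\\
&=\int_E(1-e^{-S_t\psi})\,d\mu\le w(t+1).
\end{align*}
The same argument applies to $z^-$. Hence $\int_0^tz^\pm\le Cw(t)$ for $t\ge1$. Since $z^\pm$ is nonincreasing and $w(t)=o(t)$, it follows that $z^\pm(t)\to0$.

Let $K'=\bigcup_{|u|\le1}\phi_uK$ and $t\ge1$. If $v\in H_t$ and $\tau(v)>t$, then the orbit of $v$ spends time at least $1$ in $K'$ during $[0,t]$, and $S_t\psi(v)\le1$. So
\begin{align*}
\mu(H_t)-w(t)&\le e\int_0^t\int_{K'}\exp\Bigl\{-\int_{-u}^{t-u}\psi\circ\phi_y\,dy\Bigr\}\,d\mu\,du\\
&\le C\int_0^tz^-(u)\,z^+(t-u)\,du .
\end{align*}
In the last step we used \eqref{e:fellow} and the product form \eqref{e:gibbs} on a compact lift of $K'$. The right hand side is at most $C(z^-(t/2)+z^+(t/2))\,w(t)=o(w(t))$.
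\end{proof}

\begin{remark}\label{rk:wander}
Let $K_1$ be any compact set whose interior meets the support of $\mu$. The section can be chosen inside $K_1$, and the proof above only uses that the compact set contains the section. Comparing both $K_1$ and $K$ with $K_1\cup K$ shows that $\mu(H_t(K_1))\sim w(t)$. Up to asymptotic equivalence, $w$ is therefore an invariant of the flow and the measure.
\end{remark}

\section{Some renewal theory}\label{sec:renewal}

Let $\nu$ be the normalized restriction of $\nu_o^+$ to $U^+$. We first write $\nu$ as the law of an infinite product of independent words. The argument is that of \cite{Zw} and \cite{Kor}; we include it because we need uniformity in the initial density.

Let $[\,\cdot\,]$ be the H\"older seminorm on $U^+$, with the exponent $\kappa$ given by Lemma \ref{l:distortion} for $F$. Put $J_\aaa(\xi)=\exp c^F_\xi(\aaa^{-1}o,o)$. By Lemma \ref{l:distortion} and \eqref{e:D}, there is $C_0>0$ with $[\log J_\aaa]\le C_0$ and $[\log D(\eta,\cdot)]\le C_0$ for all $\aaa\in\cA$ and $\eta\in U^-$. Let
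$$
C_1=\frac{2C_0}{1-10^{-\kappa}},\qquad\theta_0=\frac{1+10^{-\kappa}}2,\qquad \vep_0=(1-\theta_0)e^{-C_1}.
$$
Let $\mathcal C$ be the set of probability densities $\varphi$ with respect to $\nu$ such that $[\log\varphi]\le C_1$. Such densities take values in $[e^{-C_1},e^{C_1}]$.

\begin{lem}\label{l:regen}
For each $\varphi\in\mathcal C$ there is a strictly positive probability distribution $\sfp_\varphi$ on $\cS$, measurable in $\varphi$, such that
$$
\varphi\,\nu=\sum_{\gamma\in\cS}\sfp_\varphi(\gamma)\,\gamma_*\nu .
$$
If $W$ has law $\sfp_\varphi$, its number of letters is geometric with mean $1/\vep_0$. Uniformly in $\varphi$, all moments of $\ell(W)$ are bounded and $|W|$ is tight.
\end{lem}

\begin{proof}
The restriction of $\varphi\nu$ to $\aaa U^+$ is $\aaa_*\bigl((\varphi\circ\aaa)J_\aaa\,\nu\bigr)$. Its mass is at most $e^{C_1}\nu(\aaa U^+)$. The normalization $\varphi_\aaa$ of the density $(\varphi\circ\aaa)J_\aaa$ satisfies
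$$
[\log\varphi_\aaa]\le C_0+10^{-\kappa}C_1=\theta_0C_1 .
$$
Since $1-\vep_0/\varphi_\aaa\ge\theta_0$, we have $[\log(\varphi_\aaa-\vep_0)]\le C_1$. Thus $\varphi_\aaa=\vep_0+(1-\vep_0)\varphi_\aaa'$ with $\varphi'_\aaa\in\mathcal C$.

Now draw a letter $\aaa$ with probability $\int_{\aaa U^+}\varphi\,d\nu$. With probability $\vep_0$ stop, and otherwise repeat with $\varphi'_\aaa$ in place of $\varphi$. The law of the resulting word has the required property. Given that the $k$th letter is drawn, its law is at most $e^{C_1}\nu(\aaa U^+)$. This gives the tightness. With Minkowski's inequality and Proposition \ref{p:moments}, it also gives $\|\ell(W)\|_p\le C_p\sum_{k\ge1}(1-\vep_0)^{(k-1)/p}$.
\end{proof}

Let $W_1,W_2,\dots$ be i.i.d.\ with law $\sfp_1$. By contraction, the limits $\xi_i=\lim_nW_i\cdots W_n\xi_*$ exist and satisfy $\xi_i=W_i\xi_{i+1}$. They have law $\nu$ by Lemma \ref{l:regen}.

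We define a $\sigma$-finite measure $\hat\mu$ on the space $\hat E$ of sequences $(\eta,\tau,W_0,W_1,\dots)$. The pair $(\eta,\tau)$ is distributed according to
$$
\Bigl(\int_{U^+}D(\eta,\xi)\,\nu_o^+(d\xi)\Bigr)\one\bigl(\eta\in U^-,\ 0\le\tau<\bar\tau(\eta)\bigr)\,\nu_o^-(d\eta)\,d\tau .
$$
Given this pair, $W_0$ has law $\sfp_\varphi$ with $\varphi$ proportional to $D(\eta,\cdot)$. The sequence $(W_i)_{i\ge1}$ is as above and independent of $(\eta,\tau,W_0)$. By \eqref{e:kac} and Lemma \ref{l:regen}, the map
$$
v=\phi_{-\tau}\bv(\eta,W_0\xi_1)
$$
sends $\hat\mu$ to $\mu$, and $\tau=\tau(v)$. The orbit of $v$ visits $W_0\cdots W_k\bv(Q)$ at time
$$
T_k=\tau+b_\eta(W_0\cdots W_ko,o),\qquad k\ge0 .
$$
Note that $T_0$ is a function of $(\eta,\tau,W_0)$, and that $0\le T_0-\tau\le|W_0|$. Let $N_t=\#\{k\ge1:T_k\le t\}$.

For $f\in\HH$ put
$$
\hat f(\gamma,\xi)=c^f_\xi(\gamma^{-1}o,o),\qquad \hat f_i=\hat f(W_i,\xi_{i+1}),\qquad \hat S_kf=\sum_{i=1}^k\hat f_i .
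$$
By Lemma \ref{l:distortion}, $\hat f(\gamma,\cdot)$ is H\"older on $\overline{U^+}$, uniformly in $\gamma\in\cS$. Also $\hat f(\gamma,\xi)=\int_o^{\gamma o}f+O(1)$. The cocycle identity gives $\hat S_kf=\hat f(W_1\cdots W_k,\xi_{k+1})$, so by \eqref{e:fellow},
\begin{equation}\label{e:sum}
S_{T_k}f-S_{T_0}f=\hat S_kf+O(1),
\end{equation}
with a deterministic error bound that does not depend on $k$. If $f$ is supported by $K$, then $|\hat f_i|\le C\ell(W_i)$. Changing the words after $W_j$ changes $\hat f_1$ by at most $C10^{-\kappa j}$, where $\kappa$ depends on $f$. Lemma \ref{l:max} therefore gives, for such $f$ and all $p\ge2$,
\begin{equation}\label{e:max}
\Bigl\|\max_{k\le n}|\hat S_kf-k\E\hat f_1|\Bigr\|_p\le C_p\sqrt n .
\end{equation}

The theorems of Sections \ref{sec:flow} and \ref{sec:ID} are unchanged if $\mu$ is multiplied by a constant and $\rho$ is divided by it. We may therefore assume that $\mu_\Sigma(Q)=1/\vep_0$. Let $g_0$ be the indicator of the flow box. Then $\mu(g_0)=1/\vep_0$, and $S_{T_k}g_0$ is, up to $O(1)$, the number of letters in $W_0\cdots W_k$. The law of large numbers and Hopf's ratio ergodic theorem give
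\begin{equation}\label{e:hopf}
S_tg/N_t\to\mu(g)\quad\hat\mu\text{-a.e.},\qquad g\in L^1(\mu).
\end{equation}
Together with \eqref{e:sum}, this shows that $\E\hat f_1=\mu(f)$ for $f\in\HH_c$.

\begin{lem}\label{l:clt}
Let $f\in\HH_c$ and $\mu(f)=0$. There is $\sigma_f\ge0$ such that $n^{-1/2}\hat S_{\lfloor n\cdot\rfloor}f\Rightarrow\sigma_fB$ in $D[0,\infty)$ and
$$
\limsup_{k\to\infty}\frac{\hat S_kf}{\sqrt{2k\log\log k}}=\sigma_f\quad\text{a.s.}
$$
Furthermore, $\sigma_f=0$ if and only if $f$ has integral zero over every periodic orbit.
\end{lem}

\begin{proof}
The operator $\mathsf P\chi(\xi)=\E\chi(W_1\xi)$ preserves $\nu$ and strictly contracts H\"older seminorms. The function $\bar f(\xi)=\E\hat f(W_1,\xi)$ is H\"older and has $\nu$-integral zero. So $\chi=\sum_{k\ge0}\mathsf P^k\bar f$ is bounded. The variables
$$
\mathsf m_i=\hat f_i+\chi(\xi_i)-\chi(\xi_{i+1})
$$
form a stationary ergodic sequence with $\E(\mathsf m_i\mid W_{i+1},W_{i+2},\dots)=0$. Put $\sigma_f^2=\E\mathsf m_1^2$. The invariance principle is Theorem 23.1 of \cite{Bil}, after reversing time. The law of the iterated logarithm for stationary ergodic square integrable reverse martingale differences follows from Corollary 2.5 of \cite{CM}.

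Suppose that $\sigma_f=0$. Since $\sfp_1$ is strictly positive, $\hat f(\gamma,\xi)=\chi(\xi)-\chi(\gamma\xi)$ for all $\gamma\in\cS$ and $\nu$-a.e.\ $\xi$. Hence $\int_o^{\gamma o}f$ is bounded over $\cS$. Let $\gamma\in G$ translate an axis from $\gamma^-$ to $\gamma^+$, and let $y$ lie on that axis. Choose $h_1,h_2\in G$ with $h_1\gamma^+\in U^+$ and $h_2^{-1}\gamma^-\in U^-$, and put $\gamma_n=h_1\gamma^nh_2$. For large $n$ we have $\gamma_n\xi_*\in U^+$, while $\gamma_n^{-1}\eta_*$ and $\gamma_n^{-1}\xi_*$ lie in $U^-$. So $(\eta_*,\gamma_n\xi_*)\in Q\cap\gamma_nQ$ and $\gamma_n^{-1}\notin\cS\cup\{\id\}$. It follows that $\gamma_n\in\cS$. By \eqref{e:fellow}, $\int_o^{\gamma_no}f=n\int_y^{\gamma y}f+O(1)$, and so $\int_y^{\gamma y}f=0$.

Conversely, each $\gamma\in\cS$ has fixed points in $\overline{U^-}$ and $\overline{U^+}$, so it has an axis passing within distance $1$ of $o$. If all periodic integrals vanish, then $\int_o^{\gamma o}f$ is bounded over $\cS$. Then $\hat S_kf$ is bounded, and $\sigma_f=0$.
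\end{proof}

We apply the same notation to the constant function $1$. Thus $\hat1_i\ge3$, and $T_k-T_0=\hat S_k1+O(1)$. Let $\vartheta_i=\E(\hat1_i\mid W_i)$. These variables are i.i.d., and $\hat1_i-\vartheta_i$ is bounded. Define
$$
\sN(t)=\#\{k\ge1:\vartheta_1+\dots+\vartheta_k\le t\},\qquad A(t)=\frac1{1-\E e^{-\vartheta_1/t}} ,
$$
so that $\sN(t)=0$ for $t\le0$. The function $A$ increases to infinity, and $A(\delta t)\ge\delta A(t)$ for $0<\delta\le1$. Apply Markov's inequality to $e^{-(\vartheta_1+\dots+\vartheta_k)/t}$ and to one minus this variable. This gives, for integers $k\ge1$,
\begin{equation}\label{e:renewal}
\P(\sN(t)\ge k)\le e^{1-k/A(t)},\qquad\P(\sN(t)<k)\le2k/A(t).
\end{equation}

The next theorem is the main step. We consider two types of families $(P_t)$ of initial distributions on $E$.
\begin{itemize}
\item[(I)] $P_t=P$ is the image of a probability measure on $\hat E$ whose density with respect to $\hat\mu$ depends only on $(\eta,\tau,W_0,\dots,W_j)$, for some $j$.
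\item[(II)] $P_t=\mu(\cdot\mid H_t)$.
\end{itemize}

\begin{thm}\label{t:coupling}
Let $f\in\HH_c$ be supported by $K$, with $\mu(f)=0$, and let $(P_t)$ be of type {\rm(I)} or {\rm(II)}. For each $t$ one can construct on one probability space a vector $v$ with law $P_t$, a standard Brownian motion $B$, and a nondecreasing process $L$ independent of $B$, such that the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] For every $g\in\HH_c$ supported by $K$,
\begin{align*}
\sup_{u\le t}|S_uf(v)-\sigma_fB(L_u)|&=o_P\bigl(A(t)^{1/2}\bigr),\\
\sup_{u\le t}|S_ug(v)-\mu(g)L_u|&=o_P(A(t)).
\end{align*}
\item[(b)] $\sup_{u\le t}|L_u-\sN(u-T)|=o_P(A(t))$, where $T\ge0$ is independent of $\sN$. For type {\rm(I)} the law of $T$ does not depend on $t$. For type {\rm(II)}, $\P(T\le u)=w(u)/w(t)$ for $u\le t$.
\item[(c)] $L_t/A(t)$ has bounded moments of all orders, and $A(t)/L_t=O_P(1)$.
\item[(d)] For type {\rm(II)} and large $t$, we have $c\,t\le w(t)A(t)\le Ct$ and $\E(S_tf)^4\le CA(t)^2$. Furthermore,
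$$
\E\bigl(S_tf-\sigma_fB(L_t)\bigr)^2=o(A(t)),\qquad\E\bigl|S_tg-\mu(g)L_t\bigr|=o(A(t)).
$$
\end{itemize}
\end{thm}

\begin{proof}
For type (I), absorb $W_1,\dots,W_j$ into $W_0$ and renumber. For type (II), we work until the last step with $\hat\mu(\cdot\mid\tau\le t)$. In both cases $(W_i)_{i\ge1}$ is i.i.d.\ with law $\sfp_1$ and independent of $(\eta,\tau,W_0)$. Write $n=A(t)$.

\emph{Step 1: reduction to sums.} Let $\Theta_t=\int_0^{t\wedge T_0}\one_K(\phi_uv)\,du$. By \eqref{e:sum}, for $g\in\HH_c$ supported by $K$,
\begin{equation}\label{e:reduce}
\sup_{u\le t}|S_ug-\hat S_{N_u}g|\le C\Bigl(1+\Theta_t+\max_{1\le k\le N_t+1}\ell(W_k)\Bigr).
\end{equation}
Since $\hat1_i\ge3$ and $\hat1_i-\vartheta_i$ is bounded, $\hat1_i\ge c\vartheta_i$. Hence $N_t\le\sN(Ct)$ for $t\ge1$, and by \eqref{e:renewal},
\begin{equation}\label{e:tail}
\P(N_t\ge xn)\le Ce^{-cx},\qquad x>0 .
\end{equation}

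For type (I), $\Theta_t\le T_0$ is tight. For type (II), consider the number of visits to $\Sigma$ during $[0,t]$. Its $\mu$-integral is $t\mu_\Sigma(Q)$. It vanishes on $\{\tau>t\}$, and otherwise it is at most $1+\sum_{k=0}^{\sN(Ct)+1}\ell(W_k)$. Wald's identity gives $t\le Cw(t)n$. By \eqref{e:initial} and Lemma \ref{l:regen}, for every $p\geq1$,
\begin{equation}\label{e:theta}
\E\Theta_t^p\le o(t)/w(t)+C=o(n).
\end{equation}
In both cases the right hand side of \eqref{e:reduce} is therefore $o_P(\sqrt n)$.

Let $\mathsf M_k=\max_{i\le k}|\hat S_if|+\max_{1\le i\le k}\ell(W_i)$. By \eqref{e:max}, $\|\mathsf M_k\|_8\le C\sqrt k$. By \eqref{e:tail} and the Cauchy-Schwarz inequality,
$$
\E\,\mathsf M_{N_t+1}^4\le\sum_{x=0}^\infty\bigl\|\mathsf M_{\lfloor(x+1)n\rfloor+1}\bigr\|_8^4\,\P(N_t\ge xn)^{1/2}\le Cn^2 .
$$
In the same way, $\E\bigl(\sum_{k=1}^{N_t+1}\ell(W_k)\bigr)^2\le Cn^2$. For type (II), combining these bounds with \eqref{e:reduce} and \eqref{e:theta} gives
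\begin{equation}\label{e:four}
\E(S_tf)^4+\E(S_tg)^2\le Cn^2 .
\end{equation}

\emph{Step 2: decoupling.} Let $\cS_1\subset\cS_2\subset\cdots$ be nonempty finite sets with union $\cS$, and fix $m$. We split each word into two independent parts.
\begin{itemize}
\item If $W_i\in\cS_m$, put $W_i'=W_i$, and let $W_i''$ be a dummy symbol.
\item If $W_i\notin\cS_m$, put $W_i''=W_i$, and draw $W_i'$ afresh from $\sfp_1(\cdot\mid\cS_m)$.
\end{itemize}
The conditional law of $W_i'$ given $W_i''$ is always $\sfp_1(\cdot\mid\cS_m)$. So $(W_i')$ and $(W_i'')$ are independent i.i.d.\ sequences. We will build the Brownian motion from the first and the clock from the second.

Define $\hat f_i'$ from $(W_i')$ as $\hat f_i$ was defined from $(W_i)$, and let $\hat S_k'=\sum_{i\le k}(\hat f_i'-\E\hat f_i')$. As $m\to\infty$, $\hat f_1-\hat f'_1\to0$ in probability, and the fourth moments stay bounded. So the centred variable $\zeta_1=\hat f_1-\hat f_1'+\E\hat f_1'$ tends to $0$ in $L^2$. It is a function of the i.i.d.\ pairs $(W_i,W_i')$. In the notation of Lemma \ref{l:max}, it satisfies $\Delta_j\le\min(2\|\zeta_1\|_2,C10^{-\kappa j})$ for $j\ge1$, with $C$ independent of $m$. Hence there are $\delta_m\to0$ such that, for all $k$,
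\begin{equation}\label{e:dec1}
\Bigl\|\max_{i\le k}|\hat S_if-\hat S_i'|\Bigr\|_2\le\delta_m\sqrt k .
\end{equation}

Next let $\vartheta_i''=\E(\vartheta_i\mid W_i'')\ge3$. Since $\cS_m$ is finite, $\hat1_i-\vartheta_i''$ is bounded, and it is centred. Lemma \ref{l:max} and \eqref{e:sum} give
\begin{equation}\label{e:dec2}
\Bigl\|\max_{i\le k}|T_i-T_0-(\vartheta''_1+\dots+\vartheta_i'')|\Bigr\|_2\le C(m)\sqrt k .
\end{equation}
The same bound holds with $\vartheta_i$ in place of $\vartheta_i''$ and a constant that does not depend on $m$.

Now let $m=m(t)\to\infty$ so slowly that $C(m)=o(\sqrt n)$, and define
$$
L_u=\#\{k\ge1:T_0+\vartheta_1''+\dots+\vartheta_k''\le u\}.
$$
By \eqref{e:dec1} and Lemma \ref{l:clt}, $n^{-1/2}\hat S'_{\lfloor n\cdot\rfloor}\Rightarrow\sigma_fB$. By Strassen's coupling theorem we can therefore construct a standard Brownian motion $B$, as a function of $(W_i')$ and an extra independent uniform variable, such that
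\begin{equation}\label{e:dec3}
\max_{k\le xn}|\hat S_kf-\sigma_fB(k)|=o_P(\sqrt n)\quad\text{for every }x>0 .
\end{equation}
This Brownian motion is independent of $T_0$ and $(W_i'')$, and hence of $L$.

\emph{Step 3: comparison of the clocks.} By Jensen's inequality, $\E e^{-\vartheta_1''/t}\le\E e^{-\vartheta_1/t}$. So $L_t$ satisfies the first bound in \eqref{e:renewal}, which proves the first part of (c).

Suppose that the maximum in \eqref{e:dec2} is at most $y$. Since the steps $\vartheta_i''$ are at least $1$, we then have $|N_u\wedge k-L_u\wedge k|\le2y+1$ for all $u$. Take $k$ to be a large multiple of $n$ and use the tail bounds for $N_t$ and $L_t$. We obtain
\begin{equation}\label{e:clocks}
\sup_{u\le t}|N_u-L_u|=o_P(n),\qquad\sup_{u\le t}|N_u-\sN(u-T_0)|=o_P(n),
\end{equation}
where the second statement follows in the same way from the version of \eqref{e:dec2} for $(\vartheta_i)$. Part (a) follows from \eqref{e:reduce}, \eqref{e:max}, \eqref{e:dec3}, \eqref{e:clocks} and the uniform continuity of Brownian paths on compact intervals.

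For type (I), part (b) holds with $T=T_0$. For type (II) it holds with $T=\tau$, because $T_0-\tau\le|W_0|$ is tight and the steps of $\sN$ are at least $1$. In both cases $\limsup_t\P(T>(1-\delta)t)\le\delta$; for type (II) this is the concavity of $w$. Also $\P(\sN(\delta t)<k)\le2k/(\delta n)$ by \eqref{e:renewal}. Together with (b), these two bounds give $n/L_t=O_P(1)$, which completes (c).

\emph{Step 4: completion for type {\rm(II)}.} With probability $1-w(t)/\mu(H_t)$, independently of everything else, replace $v$ by a vector with law $\mu(\cdot\mid H_t\cap\{\tau>t\})$. The new vector has law $\mu(\cdot\mid H_t)$. By Lemma \ref{l:wander} the probability of replacement tends to $0$, so (a) is preserved. By \eqref{e:initial} the replacement adds $o(t)/w(t)=o(n)$ to the moments in \eqref{e:four}, so that bound is preserved too.

By \eqref{e:four} and (c), the variables $(S_tf-\sigma_fB(L_t))^2/n$ and $|S_tg-\mu(g)L_t|/n$ are uniformly integrable. Hence (a) implies the two mean convergence statements in (d). Finally, $t\mu(\psi)=\mu(H_t)\,\E S_t\psi\ge c\,w(t)n$ by (a) and (c). The opposite inequality was proved in Step 1.
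\end{proof}

\section{A mean-zero central limit theorem for the flow}\label{sec:flow}

We can now state and prove the main result.

\begin{thm}\label{t:clt}
Let $\mu$ be a conservative Gibbs measure, finite or infinite, for the geodesic flow of a complete non-elementary manifold of pinched negative curvature, as in Section \ref{sec:background}. Let $f$ be a compactly supported H\"older function with $\mu(f)=0$. Then the limit
\begin{equation}\label{e:GK}
\sigma_f^2=\lim_{t\to\infty}\frac1t\int_E(S_tf)^2\,d\mu
\end{equation}
exists and is finite. It vanishes if and only if $f$ has integral zero over every periodic orbit.

Let $g\ge0$ be measurable with $\mu(g)=1$. Then under every probability measure $P\ll\mu$,
\begin{equation}\label{e:clt}
\frac{S_tf}{\sqrt{S_tg}}\Rightarrow N(0,\sigma_f^2)\quad\text{as }t\to\infty .
\end{equation}
Furthermore,
\begin{equation}\label{e:lil}
\limsup_{t\to\infty}\frac{S_tf}{\sqrt{2\,S_tg\,\log\log S_tg}}=\sigma_f\qquad\mu\text{-a.e.}
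\end{equation}
\end{thm}

\begin{proof}
Choose $K$ to contain the support of $f$, and let $\sigma_f$ be the constant of Lemma \ref{l:clt}. That lemma gives the criterion for $\sigma_f=0$. Put $g_1=\psi/\mu(\psi)$. Since $S_tf$ and $S_tg_1$ vanish outside $H_t$, Theorem \ref{t:coupling}(d) gives
\begin{align}
\int_E(S_tf)^2\,d\mu&=\mu(H_t)\bigl(\sigma_f^2\,\E L_t+o(A(t))\bigr),\notag\\
t=\int_ES_tg_1\,d\mu&=\mu(H_t)\bigl(\E L_t+o(A(t))\bigr).\label{e:mean}
\end{align}
As $\mu(H_t)A(t)\le Ct$, this proves \eqref{e:GK}.

Let $P$ be of type (I). By \eqref{e:hopf}, $S_tg/S_tg_1\to1$ a.s. By parts (a) and (c) of Theorem \ref{t:coupling},
$$
\frac{S_tf}{\sqrt{S_tg}}=\sigma_f\frac{B(L_t)}{\sqrt{L_t}}+o_P(1).
$$
Given $L$, the ratio on the right is standard normal on the event $\{L_t>0\}$, whose probability tends to $1$. This proves \eqref{e:clt} for type (I).

A general $P\ll\mu$ lifts to a density on $\hat E$. By martingale convergence, this density is the $L^1(\hat\mu)$ limit of its averages over $(W_i)_{i>j}$ as $j\to\infty$. So $P$ is a limit in total variation of measures of type (I), and \eqref{e:clt} holds for $P$.

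Finally, $\ell(W_k)=o(\sqrt k)$ a.s. Hence $S_tf=\hat S_{N_t}f+o(\sqrt{N_t})$ a.e.\ by \eqref{e:reduce}. Now \eqref{e:lil} follows from \eqref{e:hopf} and Lemma \ref{l:clt}.
\end{proof}

\begin{remark}
Let $f,g\in\HH_c$ with $g\ge0$ and $\mu(g)=1$. Applying the theorem to $f-\mu(f)g$ gives the fluctuations in the ratio ergodic theorem:
$$
\sqrt{S_tg}\,\Bigl(\frac{S_tf}{S_tg}-\mu(f)\Bigr)\Rightarrow N\bigl(0,\sigma^2_{f-\mu(f)g}\bigr).
$$
If $\mu$ is a probability measure, we may instead take $g=1$ in Theorem \ref{t:clt}. This gives the classical central limit theorem for mean-zero $f\in\HH_c$, whatever the rate of mixing.
\end{remark}

Regular variation enters only when we ask for deterministic normalization. By Remark \ref{rk:wander}, the hypothesis of the next theorem concerns the wandering rate of an arbitrary compact set whose interior meets the support of $\mu$.

\begin{thm}\label{t:DK}
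In the setting of Theorem \ref{t:clt}, suppose that $w\in RV_{1-\beta}$ for some $0\le\beta\le1$, and put
$$
a_t=\frac{t}{\Gamma(2-\beta)\,w(t)} .
$$
Then for every $g\in L^1(\mu)$ and under every probability measure $P\ll\mu$,
\begin{equation}\label{e:DK1}
\Bigl(\frac{S_{ts}g}{a_t},\frac{S_{ts}f}{\sqrt{a_t}}\Bigr)_{0\le s\le1}\Rightarrow\bigl(\mu(g)M_\beta(s),\ \sigma_fB(M_\beta(s))\bigr)_{0\le s\le1},
\end{equation}
where $B$ and $M_\beta$ are independent. If $K$ contains the support of $f$, then under $\mu(\cdot\mid H_t)$,
\begin{equation}\label{e:DK2}
\bigl(a_t^{-1/2}S_{ts}f\bigr)_{0\le s\le1}\Rightarrow\sigma_f\,\Xi .
\end{equation}
The convergence is in the uniform topology if $\beta>0$, and in finite-dimensional distributions if $\beta=0$.
\end{thm}

\begin{proof}
Let $\mathsf U(t)=\E\,\sN(t)$. By parts (b) and (c) of Theorem \ref{t:coupling} and \eqref{e:renewal}, for type (II) we have $\E L_t=\E\,\sN(t-T)+o(A(t))$. So \eqref{e:mean} gives
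$$
\int_0^t\mathsf U(t-u)\,dw(u)\sim t .
$$
Take Laplace-Stieltjes transforms at $1/t$. The transform of $\mathsf U$ is $A(t)-1$. By Karamata's theorem, that of $w$ is asymptotic to $\Gamma(2-\beta)w(t)$. Hence $A(t)\sim a_t\in RV_\beta$, and for $x,\theta>0$,
$$
\E\exp\Bigl\{-\frac\theta t\sum_{i\le xa_t}\vartheta_i\Bigr\}=\Bigl(1-\frac1{A(t/\theta)}\Bigr)^{\lfloor xa_t\rfloor}\to e^{-x\theta^\beta}.
$$

If $\beta>0$, inversion gives $\sN(t\,\cdot)/a_t\Rightarrow M_\beta$ in finite-dimensional distributions. The convergence is locally uniform because the paths are monotone and the limit is continuous; see \cite{Bin}. If $\beta=0$, we get $\P(\sN(ts)\ge xa_t)\to e^{-x}$ for all $s>0$. By monotonicity in $s$, this gives convergence to $M_0$ in finite-dimensional distributions.

In Theorem \ref{t:coupling}(b), $T/t\to0$ for type (I), while $T/t\Rightarrow T_\infty$ for type (II). So $L_{t\cdot}/a_t$ converges to $M_\beta$ or to $M_\beta((\cdot-T_\infty)_+)$ respectively. The process $B(a_t\,\cdot)/\sqrt{a_t}$ is a Brownian motion independent of $L$. Part (a) of that theorem now gives \eqref{e:DK2}, and also \eqref{e:DK1} for $P$ of type (I) and $g=\psi$. We pass to $g\in L^1(\mu)$ by \eqref{e:hopf}, and to general $P$ by approximation in total variation.
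\end{proof}

\section{Limit theorems for the infinitely divisible processes}\label{sec:ID}

In this section $\mu$ is an infinite conservative Gibbs measure, and $f\in\HH_c$ satisfies $\mu(f)=0$ and $\mu(f^2)>0$. The process $(X_t)$ is given by \eqref{e:process}, and $K$ contains the support of $f$. The first theorem makes no assumption on the tails of $\rho$ or on the wandering rate. We use the convention $0/0=0$.

\begin{thm}\label{t:student}
For every nonzero symmetric local L\'evy measure $\rho$,
$$
\frac{\int_0^tX_u\,du}{\bigl(\int_0^tX_u^2\,du\bigr)^{1/2}}\Rightarrow N\Bigl(0,\frac{\sigma_f^2}{\mu(f^2)}\Bigr)\quad\text{as }t\to\infty .
$$
\end{thm}

\begin{proof}
Use the series \eqref{e:series}. Let $(v_j,B_j,L^j)$, $j\ge1$, be independent copies of the type (II) coupling in Theorem \ref{t:coupling}, independent of $(\epsilon_j)$ and $(x_j)$. Since $\mu(H_t)\to\infty$, we have $\P(x_1>0)\to1$.

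We condition on $(x_j)$ with $x_1>0$. All estimates below are uniform in this sequence. The statistic is scale invariant, so we may assume that $\sum x_j^2=1$. The series then converges in $L^2([0,t]\times\Omega)$ and can be integrated term by term. Write $n=A(t)$ and $\bar L=\sum_jx_j^2L_t^j$.

By orthogonality of the signs and Theorem \ref{t:coupling}(d),
\begin{equation}\label{e:num}
\E\Bigl(\int_0^tX_u\,du-\sigma_f\sum_j\epsilon_jx_jB_j(L^j_t)\Bigr)^2=\E\bigl(S_tf-\sigma_fB(L_t)\bigr)^2=o(n).
\end{equation}
Given the signs and the clocks, $\sum_j\epsilon_jx_jB_j(L_t^j)$ is exactly normal, with mean $0$ and variance $\bar L$.

For the denominator, write
$$
\int_0^tX_u^2\,du=\sum_jx_j^2\,S_t(f^2)(v_j)+\mathcal R,\qquad\mathcal R=\sum_{i\ne j}\epsilon_i\epsilon_jx_ix_j\int_0^tf(\phi_uv_i)f(\phi_uv_j)\,du .
$$
By Theorem \ref{t:coupling}(d) with $g=f^2$, the first sum is within $o(n)$ of $\mu(f^2)\bar L$ in $L^1$. Put $r_f(u)=\int f\cdot f\circ\phi_u\,d\mu$. Then
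$$
\E\mathcal R^2\le2\,\E\Bigl(\int_0^tf(\phi_uv_1)f(\phi_uv_2)\,du\Bigr)^2=\frac2{\mu(H_t)^2}\int_0^t\!\int_0^tr_f(u-u')^2\,du\,du' .
$$
We have $r_f(u)^2\le C\mu(K\cap\phi_{-u}K)$. The Ces\`aro means of the right hand side tend to $0$ by the mean ergodic theorem, since an ergodic flow of infinite measure has no nonzero invariant function in $L^2$. So $\E\mathcal R^2=o(t^2/w(t)^2)=o(n^2)$, and
\begin{equation}\label{e:den}
\E\Bigl|\int_0^tX_u^2\,du-\mu(f^2)\bar L\Bigr|=o(n).
\end{equation}

Finally, for $\delta>0$, Markov's inequality gives
$$
\P(\bar L<\delta n/2)\le\P\Bigl(\sum_jx_j^2\one(L_t^j\le\delta n)\ge\tfrac12\Bigr)\le2\,\P(L_t\le\delta n).
$$
So $n/\bar L=O_P(1)$ by Theorem \ref{t:coupling}(c). Together with \eqref{e:num} and \eqref{e:den}, this proves the theorem.
\end{proof}

\begin{remark}
By \eqref{e:GK}, the limiting variance is the Ces\`aro integral of $r_f(u)/r_f(0)$ over $\R$. It therefore has the form familiar from weakly dependent processes with finite variance. For related models with regularly varying tails, \cite{Owada} identified the limits of the sample autocorrelations with ratios of this kind.
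\end{remark}

With regular variation we recover the limit process of \cite{JOS}. No condition on $\rho$ near the origin is needed.

\begin{thm}\label{t:fclt}
Suppose that $w\in RV_{1-\beta}$ with $0\le\beta\le1$, and that $\rho((\cdot,\infty))\in RV_{-\alpha}$ with $0<\alpha<2$. Put $c_t=C_\alpha^{-1/\alpha}a_t^{1/2}\rho^\leftarrow(1/w(t))$. Then
$$
\Bigl(\frac1{c_t}\int_0^{ts}X_u\,du\Bigr)_{0\le s\le1}\Rightarrow\sigma_f\,Y_{\alpha,\beta,2} .
$$
The convergence is in $C[0,1]$ if $\beta>0$, and in finite-dimensional distributions if $\beta=0$.
\end{thm}

\begin{proof}
Let $\lambda_t=\rho^\leftarrow(1/w(t))$ and $\Xi_{t,j}(s)=a_t^{-1/2}S_{ts}f(v_j)$. By \eqref{e:series}, the process on the left has the law of
$$
C_\alpha^{1/\alpha}\sum_j\epsilon_j\frac{x_j}{\lambda_t}\,\Xi_{t,j} .
$$
For each $j$, we have $x_j/\lambda_t\to\Gamma_j^{-1/\alpha}$ a.s., and $\Xi_{t,j}\Rightarrow\sigma_f\Xi$ by \eqref{e:DK2}. So every finite partial sum converges to the corresponding partial sum of the series for $\sigma_fY_{\alpha,\beta,2}$. By Theorem 4.2 of \cite{Bil}, it remains to bound the tails of the two series.

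By Karamata's theorem, for $\delta>0$,
$$
\E\sum_j\frac{x_j^2}{\lambda_t^2}\one(x_j\le\delta\lambda_t)=\frac{\mu(H_t)}{\lambda_t^2}\int_{|z|\le\delta\lambda_t}z^2\,\rho(dz)\to\frac{\alpha}{2-\alpha}\,\delta^{2-\alpha}.
$$
It follows that, for every $\vep>0$,
\begin{equation}\label{e:l2tail}
\lim_{J\to\infty}\limsup_{t\to\infty}\P\Bigl(\sum_{j>J}x_j^2/\lambda_t^2>\vep\Bigr)=0 .
\end{equation}

Let $0\le s<s'\le1$, and put $u=t(s'-s)$ and $\Delta=\Xi_{t,1}(s')-\Xi_{t,1}(s)$. By the invariance of $\mu$,
$$
\E|\Delta|^p=\mu(H_t)^{-1}a_t^{-p/2}\int_E|S_uf|^p\,d\mu .
$$
Recall that $\mu(H_t)a_t$ is of order $t$. By \eqref{e:GK} and the trivial bound $\|S_uf\|_2\le u\|f\|_2$, we get $\E\Delta^2\le C(s'-s)$. With \eqref{e:l2tail}, this proves convergence of the finite-dimensional distributions for all $\beta$.

Now let $\beta>0$. For $u$ beyond a fixed threshold, Theorem \ref{t:coupling}(d) gives $\int(S_uf)^4d\mu\le Cu\,a_u$. Below the threshold this integral is at most $Cu^4$. In both cases Potter's bounds give $\E\Delta^4\le C(s'-s)^{1+\beta/2}$. Hence, for any square summable sequence $(y_j)$,
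\begin{align*}
\E\Bigl(\sum_j\epsilon_jy_j\bigl(\Xi_{t,j}(s')-\Xi_{t,j}(s)\bigr)\Bigr)^4&\le3\Bigl(\sum_jy_j^2\Bigr)^2(\E\Delta^2)^2+\sum_jy_j^4\,\E\Delta^4\\
&\le C\Bigl(\sum_jy_j^2\Bigr)^2(s'-s)^{1+\beta/2}.
\end{align*}
Kolmogorov's continuity criterion yields
$$
\E\sup_{0\le s\le1}\Bigl|\sum_j\epsilon_jy_j\Xi_{t,j}(s)\Bigr|^4\le C\Bigl(\sum_jy_j^2\Bigr)^2 ,
$$
uniformly in large $t$. By Fatou's lemma the same bound holds with $\sigma_f\Xi_j$ in place of $\Xi_{t,j}$. Apply these bounds conditionally on $(\Gamma_j)$, and use \eqref{e:l2tail} together with $\sum_j\Gamma_j^{-2/\alpha}<\infty$. This shows that the tails of both series are negligible in $C[0,1]$.
\end{proof}

\section{Appendix: A maximal inequality}\label{sec:appendix}

The following standard estimate rests on the projection argument of \cite{Han}.

\begin{lem}\label{l:max}
Let $(\omega_i)_{i\ge1}$ be i.i.d., let $p\ge2$, and let $\zeta_i=\Phi(\omega_i,\omega_{i+1},\dots)$ be centred and in $L^p$. Put $\Delta_j=\|\zeta_1-\E(\zeta_1\mid\omega_1,\dots,\omega_j)\|_p$ for $j\ge0$, so that $\Delta_0=\|\zeta_1\|_p$. Then
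$$
\Bigl\|\max_{k\le n}\Bigl|\sum_{i=1}^k\zeta_i\Bigr|\Bigr\|_p\le C_p\sqrt n\sum_{j\ge0}\Delta_j ,
$$
where $C_p$ depends only on $p$.
\end{lem}

\begin{proof}
Let $\mathcal F_k=\sigma(\omega_1,\dots,\omega_k)$, and put $\zeta_{i,j}=\E(\zeta_i\mid\mathcal F_{i+j})-\E(\zeta_i\mid\mathcal F_{i+j-1})$. Since $\zeta_i$ is centred and independent of $\mathcal F_{i-1}$, we have $\zeta_i=\sum_{j\ge0}\zeta_{i,j}$ in $L^p$. Also $\|\zeta_{i,j}\|_p\le\Delta_j$. For fixed $j$, the sequence $(\zeta_{i,j})_{i\ge1}$ is a martingale difference sequence. The Burkholder and Doob inequalities give
$$
\Bigl\|\max_{k\le n}\Bigl|\sum_{i\le k}\zeta_{i,j}\Bigr|\Bigr\|_p\le C_p\sqrt n\,\Delta_j .
$$
Summing over $j$ completes the proof.
\end{proof}

\end{document}
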